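\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\col}[1]{\langle #1\rangle}
\begin{document}

\title{On the free LAnKe: a polynomial model, the case of $5n-4$ generators, and a conjecture of Friedmann, Hanlon and Wachs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_{n,k}$ be the representation of the symmetric group on the multilinear part of the free LAnKe (Filippov $n$-algebra) with $k$ brackets. Its irreducible decomposition is known for $n=2$ and for $k\le4$. For all $n$ and $k$ we realize $\rho_{n,k}$, up to a sign twist, as a space of translation invariant polynomials. This expresses each multiplicity as the nullity of one explicit operator and shows that the action extends to the next symmetric group. We deduce the decomposition of $\rho_{n,5}$ for every $n$. We also show that the known range of stability in $n$ is sharp, and we disprove, for every $n\ge3$, a conjecture of Friedmann, Hanlon and Wachs on the number of columns of the constituents.
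\end{abstract}
\maketitle

\section{Introduction}
All vector spaces are over a field $\K$ of characteristic zero, and $n\ge2$.

The following $n$-ary analogue of a Lie algebra is due to Filippov \cite{Fi}. A survey is given in \cite{AI}.

\begin{defn}
A \emph{LAnKe} is a vector space with a skew-symmetric $n$-linear bracket satisfying
\begin{equation}\label{J}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[x_1,\dots,[x_i,y_1,\dots,y_{n-1}],\dots,x_n].
\end{equation}
\end{defn}

Let $k\ge1$ and $m=(n-1)k+1$. In the free LAnKe on $[m]=\{1,\dots,m\}$, the words that contain each letter once have $k$ brackets. They span a representation $\rho_{n,k}$ of $\Sym_m$, whose decomposition into Specht modules $S^\lambda$ was first studied by Friedmann, Hanlon, Stanley and Wachs \cite{FHSW}. The case $n=2$ is the Lie representation \cite{KW}, and $k=2$ is settled in \cite{FHSW}. The isomorphism $\rho_{n,3}\cong S^{(3^{n-1},1)}\oplus S^{(3^{n-2},2,1^2)}$ was proved by Friedmann, Hanlon and Wachs \cite{FHW} and by Maliakas and Stergiopoulou \cite{MS1}. The case $k=4$ follows from the next theorem, whose second part is also proved in \cite{MS2}.

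\begin{thm}[{\cite[Theorems 1.4, 1.5 and 7.1]{FHW}}]\label{known}\leavevmode
\begin{enumerate}
\item The constituents of $\rho_{n,k}$ have at most $k$ columns. The multiplicity of $S^{(k,\lambda)}$ in $\rho_{n+1,k}$ equals that of $S^\lambda$ in $\rho_{n,k}$.
\item If $n\ge k$, every constituent of $\rho_{n,k}$ has exactly $k$ columns.
\item The constituents of $\rho_{3,4}$ with fewer than four columns are $S^{(3^2,1^3)}$ and $S^{(3,2^3)}$, once each.
\end{enumerate}
\end{thm}

The cases $n\ge3$, $k\ge5$ are left open in these papers. Our first result applies to all $n$ and $k$. Consider the sequence of length $m$
\[\delta=(0^n,1^{n-1},2^{n-1},\dots,(k-1)^{n-1}),\]
where exponents denote repetition, and let $w(s)$ be the sum of its first $s$ entries.

\begin{defn}
Let $P_{n,k}$ be the space of homogeneous polynomials $f(t_1,\dots,t_m)$ of degree $w(m)=(n-1)\binom k2$ such that $\sum_i\partial f/\partial t_i=0$ and, for every $S\subseteq[m]$, each monomial of $f$ has degree at least $w(|S|)$ in the variables $t_i$, $i\in S$.
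\end{defn}

Let $E$ be the space with basis $1,t,\dots,t^{k-1}$. The operator $\partial=d/dt\in\mathfrak{gl}(E)$ acts on the irreducible $GL(E)$-module $K_{\lambda'}(E)$ whose highest weight is the conjugate $\lambda'$ of $\lambda$.

\begin{thm}\label{model} Let $n\ge2$ and $k\ge1$.
\begin{enumerate}
\item $\rho_{n,k}\cong P_{n,k}\otimes\sgn$ as $\Sym_m$-modules.
\item The multiplicity of $S^\lambda$ in $\rho_{n,k}$ is the dimension of the kernel of $\partial$ on the sum of those weight spaces of $K_{\lambda'}(E)$ whose weight $(\alpha_0,\dots,\alpha_{k-1})$ satisfies
\[\sum_{j>s}(j-s)\alpha_j\le(n-1)\binom{k-s}2\quad(0\le s<k),\quad\text{with equality for }s=0.\]
\item $\rho_{n,k}$ is the restriction of an $\Sym_{m+1}$-module $\sigma_{n,k}$ whose constituents have at most $k$ columns. These modules can be chosen so that the multiplicity of $S^{(k,\lambda)}$ in $\sigma_{n+1,k}$ equals that of $S^\lambda$ in $\sigma_{n,k}$.
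\end{enumerate}
\end{thm}

Part (3) is the key to the first open case.

\begin{thm}\label{five}
For $n\ge3$, the constituents of $\rho_{n,5}$ are indexed by the following partitions of $5n-4$. The multiplicity is one unless indicated.
\begin{enumerate}
\item $(5^{n-2},\nu)$ for $\nu=51$, $42$, $41^2$ (twice), $3^2$, $321$ (three times), $31^3$, $2^21^2$ (twice), $21^4$.
\item $(5^{n-3},4,\nu)$ for $\nu=421$, $41^3$, $3^21$, $32^2$, $321^2$ (twice), $31^4$, $2^31$, $2^21^3$.
\item $(5^{n-3},3^3,2)$ and $(5^{n-3},3^2,2^2,1)$.
\item If $n\ge4$, also $(5^{n-4},4^3,1^4)$, $(5^{n-4},4^2,3,2^2,1)$ and $(5^{n-4},4,3^4)$.
\end{enumerate}
In particular $\dim\rho_{3,5}=30976$.
\end{thm}

Along the way we determine, for every $k$, the constituents of $\rho_{3,k}$ with $k-1$ columns (Proposition \ref{next}).

Let $\kappa(n,k)$ be the least number of columns of a constituent of $\rho_{n,k}$. Conjecture 4.2 of \cite{FHSW} says that $\kappa(n,k)<k$ whenever $n<k$. Conjecture 1.6 of \cite{FHW} refines it by predicting a constituent with exactly $j$ columns whenever $n\le j<k$.

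\begin{thm}\label{columns}\leavevmode
\begin{enumerate}
\item $\kappa(n,k)<k$ if and only if $n<k$. Moreover, $\kappa(n,k)\le k-2\lfloor k/(n+2)\rfloor$.
\item For every $n\ge3$, we have $\kappa(n,k)\to\infty$ as $k\to\infty$.
\end{enumerate}
\end{thm}

Thus the first conjecture is true, while the second fails for every $n\ge3$ and every $j\ge n$ once $k$ is large. Two problems remain. We do not obtain a combinatorial rule for the nullities in Theorem \ref{model}(2) for general $k$, and we do not determine the rate of growth of $\kappa(n,k)$.

Our method is to encode a linear form on $\rho_{n,k}$ as a rational function, with one variable for each letter and one for each bracket. The identity \eqref{J} then becomes a vanishing condition. The link between Lie words and logarithmic forms is classical, see Schechtman and Varchenko \cite{SV}. For $n=2$, Theorem \ref{model} is a form of this link and of the cyclic structure of the Lie operad \cite{GK}. The Lie algebra of vector fields that we use is a version of the superalgebra of Cantarini and Kac \cite{CK}. Theorem \ref{columns}(2) adapts the sandwich theorem of Kostrikin and Zelmanov \cite{KZ}.

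Section 2 contains the tools. Theorems \ref{model}, \ref{columns} and \ref{five} are proved in Sections 3, 4 and 5 respectively.

\section{Preliminaries}
In this section we fix notation and prove two lemmas, one on vector fields and one on rational functions.

\subsection{Columns and combs}\label{combs}
Call an element of an $\Sym_m$-module \emph{$r$-skew} if $[m]$ can be partitioned into at most $r$ sets in each of which the element is skew-symmetric. By Young's rule, the submodule it generates has only constituents with at most $r$ columns. Conversely, $S^\lambda$ is spanned by $\lambda_1$-skew elements.

The identity \eqref{J} is equivalent to
\begin{equation}\label{J2}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[[x_1,\dots,x_{i-1},y_1,x_{i+1},\dots,x_n],x_i,y_2,\dots,y_{n-1}],
\end{equation}
see \cite[Appendix 1]{AI} or \cite[Section 3]{FHSW}. It says that the left side vanishes when alternated over $x_1,\dots,x_n,y_1$.

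As an identity between operators acting on $y_1$, \eqref{J2} rewrites a multiplication operator that has a bracket among its arguments as a sum of products of simpler ones. Hence $\rho_{n,k}$ is spanned by \emph{combs}, that is, by words with totally nested brackets (cf.\ \cite[Proposition 3.1]{FHW}). We may even require a given letter to lie in the innermost bracket.

\subsection{Removing signs}\label{signs}
Let $\mathsf G$ be the exterior algebra on $\eta_1,\dots,\eta_k,\theta_1,\dots,\theta_m$. Put $\epsilon_j=\eta_j$ for even $n$ and $\epsilon_j=1$ for odd $n$. Given a space $L$ with a skew-symmetric bracket, define operations on $M=\mathsf G_{\rm odd}\otimes L$ by
\[\mu_j(g_1\otimes x_1,\dots,g_n\otimes x_n)=\epsilon_jg_1\cdots g_n\otimes[x_1,\dots,x_n].\]
These operations are symmetric. On decomposable tensors, the two sides of
\begin{equation}\label{Jsym}
\mu_j(\mu_i(p_1,\dots,p_n),q_1,\dots,q_{n-1})=\sum_{s=1}^n\mu_i(p_1,\dots,\mu_j(p_s,q_1,\dots,q_{n-1}),\dots,p_n)
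\end{equation}
are the two sides of \eqref{J}, tensored with a common element of $\mathsf G$. We also note:
\begin{equation}\label{relabel}
\parbox{0.85\textwidth}{if each $\mu_j$ occurs exactly once in an iterated product, then permuting the indices $j$ by $\tau\in\Sym_k$ multiplies the product by $\sgn(\tau)^{n-1}$.}
\end{equation}

Let $W$ be the multilinear part of the free skew-symmetric $n$-ary algebra on $[m]$, so that $\rho_{n,k}$ is a quotient of $W$. Let $\mathcal T$ be the set of rooted trees with vertices $z_1,\dots,z_k,t_1,\dots,t_m$ in which each $z_j$ has $n$ children and each $t_i$ is a leaf. Evaluate $T\in\mathcal T$ by placing $\mu_j$ at $z_j$ and $\theta_i\otimes i$ at $t_i$. The result is $\Theta\otimes[T]$, where $\Theta=\epsilon_1\cdots\epsilon_k\theta_1\cdots\theta_m$ and $[T]\in W$ is, up to sign, the word of shape $T$. We have
\begin{equation}\label{equiv}
[\tau T]=\sgn(\tau)^{n-1}[T]\quad(\tau\in\Sym_k),\qquad[\pi T]=\sgn(\pi)\,\pi[T]\quad(\pi\in\Sym_m).
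\end{equation}
The group $\Sym_k$ acts freely on $\mathcal T$, and orbit representatives give a basis of $W$.

\subsection{A Lie algebra of vector fields}
Now let $L$ be a LAnKe. Polynomial maps $M\to M$ form a Lie algebra under $[u,v]=v'(u)-u'(v)$, where $v'(u)$ is the derivative of $v$ in the direction $u$. We identify $M$ with the constant maps, so that $[y,v]=\partial_yv$ for $y\in M$. We write $\mu_j$ also for the map $p\mapsto\mu_j(p,\dots,p)/n!$. Let $N_d(j)$ be the span of the derivatives $\partial_{y_1}\cdots\partial_{y_e}\mu_j$ with $0\le e\le d$, and put $\g=M+\sum_jN_{n-1}(j)$.

\begin{lem}\label{thick}
For all $i,j,d$ we have $[\mu_i,N_{n-1}(j)]=0$ and $[\g,N_d(j)]\subseteq N_{d+1}(j)$. The space $\g$ is a Lie algebra.
\end{lem}
\begin{proof}
Let $d\le n-1$. With exponents denoting repeated arguments, put
\[Y=\mu_j(\mu_i(p^n),y^d,p^{n-1-d}),\qquad Z=\mu_i(\mu_j(y^d,p^{n-d}),p^{n-1}).\]
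By \eqref{Jsym} we have $Y=nZ$, so
\[[\partial_y^d\mu_j,\mu_i](p)=\frac{Z}{(n-1)!\,(n-d)!}-\frac{Y}{n!\,(n-1-d)!}=\frac{(d+1-n)\,Y}{n!\,(n-d)!}.\]
This vanishes for $d=n-1$. For $d\le n-2$, the element $p$ is an argument of the outer operation in $Y$. Since its coefficients in $\mathsf G$ anticommute, \eqref{J2} gives $Y=0$. Polarizing in $y$ proves the first claim.

It follows that $[\g,\mu_j]\subseteq N_1(j)$. Also $[M,\g]\subseteq\g$, because $n$th derivatives of $\mu_j$ are constant. The second claim now follows by induction on $d$ from $[u,[y,v]]=[[u,y],v]+[y,[u,v]]$. It implies that $\g$ is closed under the bracket.
\end{proof}

\subsection{Trees and rational functions}
Let $X$ be a finite set of variables and $S\subseteq X$. For a polynomial $F$, let $\ord_SF$ be the least degree in the variables $S$ of a monomial of $F$. Extend this valuation to rational functions. If $F$ is invariant under simultaneous translation of all variables, then $\ord_{\{x,y\}}F$ is its order along the hyperplane $x=y$.

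Let $c:X\to\mathbb Z_{\ge0}$ have sum $|X|-1$, and put $c(S)=\sum_{x\in S}c(x)$. Let $\Omega(X,c)$ be the space of translation invariant rational functions $F$, homogeneous of degree $1-|X|$, whose denominator is a product of differences of variables and which satisfy
\begin{equation}\label{log}
\ord_SF\ge-\min\{|S|-1,\ c(S)\}\qquad(\emptyset\ne S\subseteq X).
\end{equation}
For a rooted tree $T$ on $X$, let $\omega_T=\prod(x-y)^{-1}$, the product over all pairs in which $x$ is a child of $y$.

\begin{lem}\label{trees}
The functions $\omega_T$, for the rooted trees $T$ on $X$ in which each $x$ has $c(x)$ children, form a basis of $\Omega(X,c)$.
\end{lem}
\begin{proof}
Such a tree has at most $\min\{|S|-1,c(S)\}$ edges inside $S$, so $\omega_T\in\Omega(X,c)$. We use induction on $|X|$, the case $|X|=1$ being clear. Choose $x$ with $c(x)=0$ and let $F\in\Omega(X,c)$.

By homogeneity and \eqref{log} for $X\setminus\{x\}$, the function $F$ tends to $0$ as $x\to\infty$. By \eqref{log} for pairs, its poles in $x$ are simple and lie at variables $y$ with $c(y)>0$. Thus $F=\sum_yF_y/(x-y)$, where $F_y$ is the residue at $x=y$.

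For $S\subseteq X\setminus\{x\}$, put $S^+=S\cup\{x\}$ if $y\in S$, and $S^+=S$ otherwise. The substitution $x=y$ turns $\ord_{S^+}$ of a polynomial into a value of $\ord_S$ that is at least as large, with equality for each difference other than $x-y$. Hence $\ord_SF_y\ge\ord_{S^+}((x-y)F)$. So $F_y\in\Omega(X\setminus\{x\},c')$, where $c'$ is $c$ with $c(y)$ lowered by one. This proves spanning.

The residue of $\omega_T$ at $x=y$ is $\omega_{T\setminus x}$ if $y$ is the parent of $x$, and zero otherwise. This proves independence.
\end{proof}

\section{A polynomial model}
Let $X=\{z_1,\dots,z_k,t_1,\dots,t_m\}$, with $c(z_j)=n$ and $c(t_i)=0$, and write $\Omega=\Omega(X,c)$. Let $\Omega_0$ be the subspace of functions that vanish to order at least $n-1$ along every hyperplane $z_i=z_j$. For $\phi\in W^*$ put
\[F_\phi=\sum_{T\in\mathcal T}\phi([T])\,\omega_T\in\Omega.\]
The proof of Theorem \ref{model} has three steps.

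(a) We identify $\Omega_0$ with $P_{n,k}$ (Lemma \ref{factor}).

(b) We show that $\phi$ factors through $\rho_{n,k}$ if and only if $F_\phi\in\Omega_0$ (Lemmas \ref{forward} and \ref{backward}).

(c) We use the action of $\mathfrak{sl}_2$ on $E$ to adjoin one more variable.

\subsection{The space $\Omega_0$}
Put $\Delta=\prod_{i<j}(z_i-z_j)$.

\begin{lem}\label{factor}
The map $f\mapsto f\Delta^{n-1}/\prod_{i,j}(t_i-z_j)$ is an isomorphism $P_{n,k}\to\Omega_0$.
\end{lem}
\begin{proof}
For $1\le s\le m$ we have $w(s)=\sum_{i\ge1}\max\{0,s-1-i(n-1)\}$. Comparing with partial sums gives
\begin{equation}\label{wj}
w(s)\ge(j-1)(s-1)-(n-1)\tbinom j2\qquad(j\ge1),
\end{equation}
with equality for some $j\le k$. Let $F=f\Delta^{n-1}/\prod(t_i-z_j)$, where $f$ is a polynomial in the $t_i$. If $S$ consists of $s$ of the $t$'s and $j$ of the $z$'s, then
\begin{equation}\label{ordF}
\ord_SF=\ord_Sf+(n-1)\tbinom j2-sj.
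\end{equation}

Suppose $f\in P_{n,k}$. Then $F$ is translation invariant of degree $-nk=1-|X|$. If $sj=0$, then $\ord_SF\ge0$. Otherwise \eqref{wj}, applied to $j$ and to $j+1$, gives $\ord_SF\ge1-s-j$ and $\ord_SF\ge-nj$. So $F\in\Omega_0$.

Conversely, let $F\in\Omega_0$. By \eqref{log}, $F\prod(t_i-z_j)$ is a polynomial, and it is divisible by $\Delta^{n-1}$. Each $\omega_T$ has degree at most $-n$ in $z_j$, so this polynomial has degree at most $m-n=(n-1)(k-1)$ in $z_j$. That is the degree of $\Delta^{n-1}$ in $z_j$, so the quotient $f$ involves no $z_j$. It is translation invariant of degree $w(m)$. Finally, \eqref{ordF} and $\ord_SF\ge1-s-j$, for a value of $j$ giving equality in \eqref{wj}, yield $\ord_Sf\ge w(s)$.
\end{proof}

\subsection{The Jacobi identity as a vanishing condition}

\begin{lem}\label{forward}
If $\phi$ factors through $\rho_{n,k}$, then $F_\phi\in\Omega_0$.
\end{lem}
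\begin{proof}
Take $L$ to be the free LAnKe on $[m]$. Let $u_1,\dots,u_p\in\g$, and let $T$ be a rooted tree on variables $y_1,\dots,y_p$. Define $u_T=u_i^{(r)}(u_{T_1},\dots,u_{T_r})$ recursively, where $y_i$ is the root, $T_1,\dots,T_r$ are the branches at the root, and $u_i^{(r)}$ is the $r$th derivative. Put
\[\Phi(u_1,\dots,u_p)=\sum_Tu_T\,\omega_T,\]
the sum over all rooted trees on $y_1,\dots,y_p$.

For $p\ge2$, this function of $y_p$ has simple poles and vanishes at infinity. The residue at $y_p=y_i$ comes from the trees that have an edge joining $y_p$ and $y_i$. Contract that edge. By the Leibniz rule, the trees in which $y_p$ is the child contribute $u_i'(u_p)$ at the merged vertex, and the others contribute $-u_p'(u_i)$. Therefore
\begin{equation}\label{ward}
\Phi(u_1,\dots,u_p)=\sum_{i<p}\frac1{y_p-y_i}\,\Phi(u_1,\dots,[u_p,u_i],\dots,u_{p-1}).
\end{equation}

We may assume $k\ge2$. Let $I_d$ be the $\g$-submodule of $\g\otimes\g$ generated by $\mu_1\otimes N_d(2)$. By Lemma \ref{thick}, the bracket $\g\otimes\g\to\g$ kills $I_{n-1}$. The same lemma gives $(1\otimes\ad u)I_d\subseteq I_{d+1}$ for $u\in\g$, since the commutator of $1\otimes\ad u$ with the action of $v\in\g$ is $1\otimes\ad[u,v]$.

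We claim that, for $\xi\in I_d$, the function $\Phi(\xi,u_3,\dots,u_p)$ has order at least $n-1-d$ along $y_1=y_2$. For $p=2$ it is the bracket of $\xi$ divided by $y_1-y_2$. This is zero if $d\le n-1$, and has order at least $-1$ in any case. For $p>2$ we apply \eqref{ward} and induction on $p$. The terms with $i\ge3$ have the required order. The terms with $i=1,2$ add up to
\[\frac{\Phi(u_p\cdot\xi,u_3,\dots,u_{p-1})}{y_p-y_1}+\frac{(y_2-y_1)\,\Phi((1\otimes\ad u_p)\xi,u_3,\dots,u_{p-1})}{(y_p-y_1)(y_p-y_2)}.\]
Since $u_p\cdot\xi\in I_d$ and $(1\otimes\ad u_p)\xi\in I_{d+1}$, the claim follows.

Now take the fields $\mu_1,\dots,\mu_k,\theta_1\otimes1,\dots,\theta_m\otimes m$ with the variables $z_1,\dots,z_k,t_1,\dots,t_m$. A tree contributes only if each $t_i$ is a leaf and each $z_j$ has at most $n$ children. As there are $nk$ edges, it lies in $\mathcal T$. Thus $\Phi=\Theta\otimes\sum_{T\in\mathcal T}[T]\omega_T$. By the claim with $d=0$, the function $F_\phi$ vanishes to order $n-1$ along $z_1=z_2$. The other pairs follow by symmetry.
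\end{proof}

\begin{lem}\label{backward}
If $F_\phi\in\Omega_0$, then $\phi$ factors through $\rho_{n,k}$.
\end{lem}
\begin{proof}
Fix $T\in\mathcal T$ in which $z_1$ is a child of $z_2$, and let $Y$ be the set of the other $2n-1$ children of $z_1$ and $z_2$. For an $n$-subset $A\subseteq Y$, let $T_1(A)$ be obtained from $T$ by redistributing $Y$ so that the children of $z_1$ form the set $A$. Let $T_2(A)$ be $T_1(A)$ with the labels $z_1,z_2$ interchanged. By \eqref{Jsym} and \eqref{equiv}, the kernel of $W\to\rho_{n,k}$ is spanned by the elements
\begin{equation}\label{rel}
[T_1(A)]-\sum_{a\in A}[T_2((Y\setminus A)\cup\{a\})].
\end{equation}

We use two operations on a linear combination of tree functions. If $c(x)=0$, the residue at $x=x'$ selects the trees in which $x$ is a child of $x'$, and deletes $x$. If $c(x)=1$, multiplying by $-x$ and letting $x\to\infty$ selects the trees with root $x$, and deletes $x$. Both operations preserve vanishing to order $n-1$ along $z_1=z_2$, provided that $x,x'\notin\{z_1,z_2\}$.

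Apply them to $F_\phi$ along the edges of $T$. First delete, starting from the leaves, every vertex outside $Y\cup\{z_1,z_2\}$ that is not an ancestor of $z_2$. Then delete the ancestors, starting from the root. What remains is $H/\big((z_1-z_2)\prod_{y\in Y}(y-z_1)(y-z_2)\big)$, where
\[H=\sum_B\phi([T_1(B)])\prod_{y\in B}(y-z_2)\prod_{y\in Y\setminus B}(y-z_1)-\sum_B\phi([T_2(B)])\prod_{y\in B}(y-z_1)\prod_{y\in Y\setminus B}(y-z_2)\]
and $B$ runs over the $n$-subsets of $Y$. So $(z_1-z_2)^n$ divides $H$.

Set $z_2=0$ and $y=0$ for $y\in Y\setminus A$. Only $B=A$ survives in the first sum, and only the sets $B=(Y\setminus A)\cup\{a\}$ survive in the second. The coefficient of $z_1^{n-1}$ is then $(-1)^{n-1}\prod_{a\in A}a$ times the value of $\phi$ on \eqref{rel}. Hence that value is zero.
\end{proof}

\subsection{Proof of Theorem \ref{model}}
\begin{proof}
(1) By Lemma \ref{trees} and \eqref{equiv}, the map $\phi\mapsto F_\phi$ identifies $W^*\otimes\sgn$ with the subspace of $\Omega$ on which $\Sym_k$ acts by $\sgn^{n-1}$. This subspace contains $\Omega_0$, by Lemma \ref{factor}. The three preceding lemmas give $\rho_{n,k}^*\otimes\sgn\cong\Omega_0\cong P_{n,k}$, and $\Sym_m$-modules are self-dual.

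(2) A monomial $t^a$ of degree $w(m)$ satisfies the inequalities defining $P_{n,k}$ exactly when $a$ is majorized by $\delta$. Equivalently,
\[\sum_i\max\{a_i-s,0\}\le\sum_i\max\{\delta_i-s,0\}\qquad\text{for all }s\ge0.\]
Such a monomial lies in $E^{\otimes m}$, and its weight $\alpha$ is given by $\alpha_j=|\{i:a_i=j\}|$. The inequalities just displayed are those of the theorem. So $P_{n,k}$ is the kernel of $\partial$ on the corresponding weight spaces of $E^{\otimes m}=\bigoplus_\lambda K_\lambda(E)\otimes S^\lambda$, and (2) follows from (1).

(3) Let $\tilde\delta$ be $\delta$ with one more entry $k-1$. As a multiset it is invariant under $a\mapsto k-1-a$. Let $\tilde P\subseteq E^{\otimes(m+1)}$ be the space of translation invariant polynomials in $t_0,\dots,t_m$ whose exponent vectors are majorized by $\tilde\delta$. Put $\sigma_{n,k}=\tilde P\otimes\sgn$.

The operators $\partial$ and $e=t^2\partial-(k-1)t$ make $E$ an irreducible $\mathfrak{sl}_2$-module. The elements of $\tilde P$ have weight zero and are killed by $\partial$, so they are $SL_2$-invariant. Taking the coefficient of $t_0^{k-1}$ is an isomorphism from the invariants of $E\otimes E^{\otimes m}$ onto the lowest weight vectors of weight $1-k$ in $E^{\otimes m}$. Its inverse has the form
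\[f\mapsto\tilde f=\sum_ic_i\,t_0^{k-1-i}e^if\qquad(c_i\in\K).\]
Clearly $\tilde f\in\tilde P$ implies $f\in P_{n,k}$.

Conversely, let $f\in P_{n,k}$ and let $t^a$ be a monomial of $\tilde f$. Since $e$ raises exponents, $\sum_{i\in S}a_i\ge w(|S|)$ for all $S\subseteq[m]$. By invariance under the Weyl group, $(k-1-a_i)_i$ is also an exponent vector of $\tilde f$. Hence $\sum_{i\in S}a_i$ is at most the sum of the $|S|$ largest entries of $\tilde\delta$. Passing to complements gives the required lower bounds for the sets containing $0$. So $\tilde f\in\tilde P$, and $\sigma_{n,k}$ restricts to $\rho_{n,k}$.

As in (2), the multiplicity of $S^\lambda$ in $\sigma_{n,k}$ is the nullity of $\partial$ on a sum of weight spaces of $K_{\lambda'}(E)$. It is zero if $\lambda_1>k$. Replacing $\lambda$ by $(k,\lambda)$ tensors this module with $\det E$. This adds $(1,\dots,1)$ to each weight and does not affect $\partial$. Replacing $n$ by $n+1$ adds the entries $0,1,\dots,k-1$ to $\tilde\delta$, which shifts the admissible weights in the same way.
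\end{proof}

\section{The number of columns}
In this section we prove Theorem \ref{columns}. The upper bounds come from one particular LAnKe, and the lower bound from Lemma \ref{thick}.

\subsection{The vector product algebra}
Let $V=\K^{n+1}$ with its standard bilinear form and basis $e_1,\dots,e_{n+1}$. The formula $([v_1,\dots,v_n],v_0)=\det(v_1,\dots,v_n,v_0)$ makes $V$ a LAnKe \cite{Fi}, on which $\mathfrak{so}(V)$ acts irreducibly by derivations. So the values on $V$ of a multilinear element span either $0$ or $V$. It follows that if two multilinear elements in disjoint letters do not vanish on $V$, then neither does the result of substituting one into the other.

\begin{lem}\label{vector}
The $S^{(n^n,n-1)}$-isotypic part of $\rho_{n,n+2}$ contains an element that does not vanish on $V$.
\end{lem}
\begin{proof}
Pair a comb with $n+2$ brackets with a further vector $v_0$. This gives a tensor
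\[C\in\Lambda^nV^*\otimes(\Lambda^{n-1}V^*)^{\otimes n}\otimes\Lambda^nV^*\subseteq(V^*)^{\otimes n(n+1)}.\]
Under the $SL(V)$-isomorphisms $\Lambda^nV^*\cong V$ and $\Lambda^{n-1}V^*\cong\Lambda^2V$ it becomes, up to sign,
\[\sum_{i_1,\dots,i_{n+1}}e_{i_1}\otimes(e_{i_1}\wedge e_{i_2})\otimes\cdots\otimes(e_{i_n}\wedge e_{i_{n+1}})\otimes e_{i_{n+1}}.\]
Expand this in $V^{\otimes(2n+2)}$, writing $a\wedge b=a\otimes b-b\otimes a$. Apply the determinant to the factors in odd positions and to those in even positions, and multiply the results.

A term survives only if the $i_s$ are distinct and the two copies of each $e_{i_s}$ have positions of opposite parity. Reading from the left, this forces every wedge to be expanded in its given order. Each surviving term contributes $1$, so the total is $(n+1)!\ne0$.

Thus $C$ has a nonzero component in the $SL(V)$-invariants. By Schur--Weyl duality these form the $S^{(n^{n+1})}$-isotypic part. Restricting to the permutations that fix $v_0$ gives the result.
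\end{proof}

\subsection{A lemma on words}
A nonempty word over an ordered alphabet is \emph{Lyndon} if it is lexicographically smaller than each of its proper suffixes. The use of such words for the sandwich theorem goes back to Chanyshev \cite{Ch} and Backelin. The next lemma is in substance theirs, and we include a proof.

\begin{lem}\label{words}
Over a finite ordered alphabet, every sufficiently long word has a factor $ff$ or $fgf$ with $f$ and $g$ Lyndon.
\end{lem}
\begin{proof}
Suppose not. By compactness, the right-infinite words without such factors form a nonempty closed shift-invariant set. Take a minimal nonempty closed shift-invariant subset $\mathcal X$, and let $x$ be its lexicographically least element. By minimality, every prefix of $x$ occurs again in $x$. Every factor of $x$ is at least the prefix of the same length. Hence a prefix of $x$ is Lyndon if none of its proper nonempty suffixes is a prefix of $x$.

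Since $\mathcal X$ is closed and the alphabet is finite, there is a nonempty prefix $p$ of $x$ with the following property: if $b$ is a letter and $bp$ is a factor of $x$, then $bx\in\mathcal X$. Consider the first occurrence of $p$ after the initial one, say $x=q\,b\,p\cdots$ with $b$ a letter. The word $q$ is nonempty, for otherwise $x$ would begin with $bb$.

Let $f$ be the shortest nonempty suffix of $q$ that is a prefix of $x$. Then $f$ is Lyndon. If $|f|\le|p|$, then $fbf$ is a factor of $x$. Otherwise $f$ begins with $p$, so $f=q$ by the choice of the occurrence, and $bfb$ is a factor of $bx\in\mathcal X$. Both cases are contradictions.
\end{proof}

\subsection{Proof of Theorem \ref{columns}}
\begin{proof}
(1) If $n\ge k$, use Theorem \ref{known}(2). If $n<k$, there is a word in which one bracket has only brackets as arguments. As observed in \cite[Section 4]{FHSW}, it is enough to know that this word is nonzero, because it is $(k-1)$-skew. It is nonzero because it is built by substitution from single brackets, and so does not vanish on $V$.

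By Lemma \ref{vector}, some $n$-skew element with $n+2$ brackets does not vanish on $V$. Compose $q=\lfloor k/(n+2)\rfloor$ copies of it with $k-q(n+2)$ single brackets. The result is a nonzero $(k-2q)$-skew element of $\rho_{n,k}$.

(2) Let $n\ge3$, and let $L$ be the free LAnKe on $[m]$. Call $(a,a')$ a \emph{sandwich pair} if $a,a'\in\ad\g$, $aa'=0$ and $aua'=0$ for all $u\in\ad\g$. Since $n-1\ge2$, Lemma \ref{thick} shows that every $(\ad\mu_i,\ad\mu_j)$ is a sandwich pair.

If $(a,a')$ and $(b,b')$ are sandwich pairs, then so is $([a,b],[a',b'])$. Indeed, all four terms of $[a,b][a',b']$ vanish. In $[a,b]u[a',b']$, the terms $abub'a'$ and $baua'b'$ vanish. We also have $abua'b'=a[b,u]a'b'+auba'b'=0$, and similarly $baub'a'=0$.

Fix $r$, and let $k$ be so large that Lemma \ref{words} applies to words of length $k$ over $\mathcal C=\{0,\dots,n\}^r$, ordered in any way. Suppose $\kappa(n,k)\le r$. Then there are a partition $[m]=B_1\sqcup\dots\sqcup B_r$ and a comb whose alternation over the sets $B_s$ is nonzero. Put $y_s=\sum_{i\in B_s}\theta_i\otimes i$. In the comb, replace the letters of $B_s$ by $y_s$ and the brackets by $\mu_k,\dots,\mu_1$, starting from the innermost. The result is $\pm\Theta$ tensored with the alternation, so it is nonzero. It equals
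\[\pm\ad D_1\cdots\ad D_k(y),\]
where $y$ is one of the $y_s$ and $D_j$ is a derivative of $\mu_j$ of order $n-1$ in directions among the $y_s$.

For $c\in\mathcal C$ put $\mu_{j,c}=\exp(\ad\sum_sc_sy_s)\mu_j$ and $a_{j,c}=\ad\mu_{j,c}$. The exponential is an automorphism of $\g$, so each $(a_{i,c},a_{j,c})$ is a sandwich pair. The element $\mu_{j,c}$ is a polynomial in $c$ of degree at most $n$, so by interpolation $D_j$ is a linear combination of the $\mu_{j,c}$. Hence, for some word $\mathbf c=c^1\cdots c^k$ over $\mathcal C$,
\[v(\mathbf c):=a_{1,c^1}\cdots a_{k,c^k}(y)\ne0.\]
Take the lexicographically greatest such word. It has a factor $ff$ or $fgf$ as in Lemma \ref{words}.

A Lyndon word of length greater than one is a product $f_1f_2$ of Lyndon words with $f_1f_2<f_2f_1$ \cite[Chapter 5]{Re}. Iterating this factorization gives a bracketing of the word. By induction, one term in the expansion of this bracketing keeps the letters in place, and every other term spells a greater word.

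In $v(\mathbf c)$, replace the blocks of operators corresponding to the two copies of $f$, and to $g$ if present, by commutators bracketed in this way. The two copies of $f$ give a sandwich pair, so the result is zero. On the other hand, by \eqref{relabel} it expands to $v(\mathbf c)$ plus terms $\pm v(\mathbf c')$ with $\mathbf c'>\mathbf c$, and these terms vanish. This is a contradiction. Hence $\kappa(n,k)>r$ for all large $k$.
\end{proof}

\section{LAnKes with five brackets and Specht modules}
We determine $\sigma_{3,5}$ and then derive Theorem \ref{five} from Theorem \ref{model}(3). Let $\ell_j$ be the Frobenius characteristic of the multilinear part of the free Lie algebra on $j$ generators. In computations we write a partition in place of its Schur function.

\subsection{Constituents with $k-1$ columns}
The idea of repeating one letter to lower the arity comes from \cite{FHW}, where the letter occurs in every bracket. Here it is absent from exactly one.

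\begin{prop}\label{next}
Let $k\ge2$, and let $m_\nu$ be the multiplicity of $S^{(k-1,\nu)}$ in $\rho_{3,k}$. Then
\[\sum_\nu m_\nu s_\nu=\sum_{\substack{2\le i<j\\i+j=k+2}}\ell_i\ell_j+e_2[\ell_{(k+2)/2}]-\ell_{k+2}+s_{(k+1,1)},\]
where the plethysm $e_2[\ell_{(k+2)/2}]$ is omitted for odd $k$.
\end{prop}
\begin{proof}
Let $\mathcal F$ be the free ternary LAnKe on $\{b\}\cup[k+2]$. Grade it by the number of brackets minus the number of occurrences of $b$. By skew-symmetry, $\mathcal F=\K b\oplus\mathcal F_0\oplus\mathcal F_1\oplus\cdots$. The part of $\mathcal F_1$ that is multilinear in $[k+2]$ is the space of $\Sym_{k-1}$-invariants of $\rho_{3,k}$. Its characteristic is $h_{k-1}^\perp\operatorname{ch}\rho_{3,k}$.

Let $\mathfrak l$ be the free Lie algebra on $[k+2]$, with Chevalley--Eilenberg boundary $d$. We claim that $\mathcal F_1\cong Z:=\Lambda^3\mathfrak l/d\Lambda^4\mathfrak l$.

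The operation $[b,x,y]$ is a Lie bracket and makes $\mathcal F_0$ a quotient of $\mathfrak l$. Since $[b,x,-]$ is a derivation, the ternary bracket gives a surjection $\Lambda^3\mathfrak l\to\mathcal F_1$. It carries the action of $x\in\mathfrak l$ to $[b,x,-]$. Consider \eqref{J} for $[[b,x_1,x_2],y_1,y_2]$, with $x_i,y_i\in\mathfrak l$. Its right side minus its left side is the image of
\[[y_1,y_2]\wedge x_1\wedge x_2+x_1\cdot(x_2\wedge y_1\wedge y_2)-x_2\cdot(x_1\wedge y_1\wedge y_2)-[x_1,x_2]\wedge y_1\wedge y_2.\]
On expansion this is $d(x_1\wedge x_2\wedge y_1\wedge y_2)$. So $Z$ maps onto $\mathcal F_1$.

Conversely, define a skew-symmetric bracket on $\K b\oplus\mathfrak l\oplus Z$ by
\[[b,x,y]=[x,y],\qquad[b,x,z]=x\cdot z,\qquad[x,y,y']=x\wedge y\wedge y'\qquad(x,y,y'\in\mathfrak l,\ z\in Z),\]
all other brackets being zero. We check \eqref{J}. If $b$ occurs once in each group of arguments, it is the Jacobi identity of $\mathfrak l\ltimes Z$. If $b$ occurs just once and the other arguments lie in $\mathfrak l$, it is either the definition of the action on $Z$ or the relation computed above. In the remaining cases it holds by skew-symmetry or because all terms have degree at least $2$. So this is a LAnKe, and the resulting map $\mathcal F_1\to Z$ is inverse to the previous one.

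A free Lie algebra has no homology in degrees above one. Hence $Z\cong\ker(\Lambda^2\mathfrak l\to\mathfrak l)$, and
\[h_{k-1}^\perp\operatorname{ch}\rho_{3,k}=\sum_{\substack{1\le i<j\\i+j=k+2}}\ell_i\ell_j+e_2[\ell_{(k+2)/2}]-\ell_{k+2}.\]
Now apply Pieri's rule to the left side. Constituents with fewer than $k-1$ columns contribute nothing, and $(k-1,\nu)$ contributes $s_\nu$. A constituent $(k,\nu)$ contributes the terms of $s_1s_\nu$ with at most $k$ columns. By Theorem \ref{known}(1), these $\nu$ are the constituents of $\ell_{k+1}$. Among them only $(k,1)$ has $k$ columns, and it occurs once. Their total contribution is therefore $\ell_1\ell_{k+1}-s_{(k+1,1)}$, and the formula follows.
\end{proof}

The standard character formula for $\ell_j$ \cite{KW,Re} gives $\ell_2=1^2$, $\ell_3=21$, $\ell_4=31+21^2$ and
\begin{align*}
\ell_5&=41+32+31^2+2^21+21^3,\\
\ell_6&=51+42+2(41^2)+3^2+3(321)+31^3+2(2^21^2)+21^4.
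\end{align*}
The same formula and the Littlewood--Richardson rule give the following multiplicities.
\[\begin{array}{c|ccccccccccccc}
&61&52&51^2&43&421&41^3&3^21&32^2&321^2&31^4&2^31&2^21^3&21^5\\\hline
\ell_2\ell_5&0&1&1&1&3&2&2&2&4&2&2&2&1\\
\ell_3\ell_4&0&1&1&1&3&2&2&2&3&1&1&1&0\\
\ell_7&1&2&2&2&5&3&3&3&5&2&2&2&1
\end{array}\]
So the constituents of $\rho_{3,5}$ with four columns are the $(4,\nu)$ with $\nu$ running over
\begin{equation}\label{Gamma}
\Gamma=421+41^3+3^21+32^2+2(321^2)+31^4+2^31+2^21^3.
\end{equation}

\subsection{The module $\sigma_{3,5}$}

\begin{lem}\label{fourfive}
The constituents of $\sigma_{3,5}$ with at least four columns are
\[5^21^2,\quad5421,\quad53^21,\quad5321^2,\quad52^21^3,\quad4^21^4,\quad432^21,\]
each with multiplicity one.
\end{lem}
\begin{proof}
Let $X$ and $Y$ be obtained by deleting the first row from the constituents with five and four columns respectively. By Theorem \ref{model}(3), $X$ is the characteristic of $\sigma_{2,5}$. The branching rule gives
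\[\Res X=\ell_6,\qquad X_{\le4}+\Res Y=\Gamma,\]
where $X_{\le4}$ is the part of $X$ with at most four columns.

Since $6$, $2^3$ and $1^6$ are absent from $\ell_6$, and $43$ is absent from $\Gamma$, we may write
\[X=a(52)+b(51^2)+c(421)+d(41^3)+e(3^21)+f(321^2)+g(31^4)+h(2^21^3)\]
with nonnegative coefficients. The coefficients of $51$, $42$, $3^2$, $321$, $31^3$ and $2^21^2$ in $\ell_6$ give
\[a+b=1,\quad a+c=1,\quad e=1,\quad c+e+f=3,\quad d+f+g=1,\quad f+h=2.\]
Hence $b=c=e=f=h=1$ and $a=d=g=0$.

It follows that $\Res Y=41^3+32^2+321^2+31^4+2^31$. The term $32^2$ cannot come from $42^2$ or $3^22$, which would also produce $421$ or $3^21$. So it comes from $32^21$. What remains is $41^3+31^4$, which can only come from $41^4$.
\end{proof}

\begin{lem}\label{three}
The only constituent of $\sigma_{3,5}$ with at most three columns is $3^4$, with multiplicity one.
\end{lem}
\begin{proof}
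Write $\col{a,b,c}$ for the partition with column lengths $a,b,c$. Since combs span, $\rho_{3,5}$ is a quotient of the induction product of $\rho_{3,4}$ with the sign representation of $\Sym_2$. By Theorem \ref{known}(3), the constituents of $\rho_{3,4}$ with at most three columns are $\col{5,2,2}$ and $\col{4,4,1}$. By Pieri's rule, the part of $\rho_{3,5}$ with at most three columns is contained in
\begin{equation}\label{list}
\col{7,2,2}+\col{6,3,2}+\col{6,4,1}+2\col{5,4,2}+\col{4,4,3}.
\end{equation}
Adding a box to these shapes, within three columns, gives
\[\col{8,2,2},\ \col{7,3,2},\ \col{7,4,1},\ \col{6,5,1},\ \col{6,3,3},\ \col{5,5,2},\ \col{5,4,3},\ \col{6,4,2},\ \col{4,4,4}.\]
The restriction of each of the first seven contains one of $\col{8,2,1}$, $\col{7,3,1}$, $\col{5,5,1}$, $\col{5,3,3}$. None of these is in \eqref{list}, so those seven do not occur in $\sigma_{3,5}$.

To exclude $\col{6,4,2}$, it suffices to show that $\Res\rho_{3,5}$ has no constituent with two columns. By Section \ref{signs}, $\rho_{3,j}\otimes\sgn$ is the multilinear part of the free algebra with one symmetric ternary operation $\mu$ satisfying \eqref{Jsym}. Take this free algebra on $U\oplus\K z$, where $\dim U=2$. Let $A_j$ be the span of its words with $j$ operations and exactly one $z$. The multiplicity of $K_{(a,b)}(U)$ in $A_j$ is that of $\col{a,b}$ in $\Res\rho_{3,j}$. Substitution for $z$ makes $\bigoplus_jA_j$ an associative algebra. By Section \ref{combs} it is generated by $A_1\cong S^2U$.

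Let $D=\mu(x,x,z)$ with $0\ne x\in U$. This element generates $A_1$ as a $GL(U)$-module. Since $\rho_{3,2}=\col{3,2}$ \cite{FHSW}, the module $A_2$ does not contain $S^4U$, so $D^2=0$. By Theorem \ref{known}(3), $A_4\cong K_{(4,4)}(U)$ is one-dimensional. As $A_4=A_3A_1$, equivariance gives $A_3D\ne0$, and therefore $A_4=A_3D$. Thus $A_4D=0$, and by equivariance $A_5=A_4A_1=0$, as required.

Finally, $\col{4,4,3}$ occurs in $\rho_{3,5}$ by Lemma \ref{vector}, and it occurs only once by \eqref{list}. It does not lie in the restriction of any partition in Lemma \ref{fourfive}. Hence $\col{4,4,4}=3^4$ occurs exactly once in $\sigma_{3,5}$.
\end{proof}

\subsection{Proof of Theorem \ref{five}}
\begin{proof}
Let $n\ge4$, and suppose that $\sigma_{n,5}$ has a constituent $\lambda$ with fewer than five columns. By Theorem \ref{model}(3), $(5,\lambda)$ occurs in $\sigma_{n+1,5}$. Then $(4,\lambda)$ occurs in $\rho_{n+1,5}$, contrary to Theorem \ref{known}(2). So all constituents of $\sigma_{n,5}$ have five columns.

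Theorem \ref{model}(3) and Lemmas \ref{fourfive} and \ref{three} now give, for every $n\ge3$,
\[\sigma_{n,5}\cong\bigoplus_\lambda S^{(5^{n-3},\lambda)},\qquad\lambda\in\{5^21^2,\ 5421,\ 53^21,\ 5321^2,\ 52^21^3,\ 4^21^4,\ 432^21,\ 3^4\}.\]
Restrict to $\Sym_{5n-4}$. Removing a box from $\lambda$ yields lists (1), (2) and (3). A box can be removed from the last of the $n-3$ added rows exactly when $n\ge4$ and $\lambda_1<5$, and this yields list (4). For $n=3$, the hook length formula gives
\[\dim\rho_{3,5}=1485+5775+4158+7700+3696+1925+5775+462=30976.\qedhere\]
\end{proof}

\end{document}
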